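\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\fs}{\mathfrak s_n}
\newcommand{\fg}{\mathfrak g_n}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The fluctuations of the lengths of all orders\\ in regularly varying $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
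Let $\ell^{(n)}_r$ be the total length of the branches with exactly $r$ leaves in a $\Lambda$-coalescent tree with $n$ leaves. For every $\Lambda$ that is regularly varying with exponent $1<\alpha<2$ we determine the limit law of $\ell_r^{(n)}$ in the whole range $1\le r<n$. For the Beta$(2-\alpha,\alpha)$-coalescent it is stable for $r\ll n^{1-\alpha/2}$, Gaussian for $n^{1-\alpha/2}\ll r\ll\sqrt n$ and compound Poisson for $r\asymp\sqrt n$. For $r\gg\sqrt n$ the length vanishes with high probability. We also find the joint limit of the lengths of fixed order and the total length. This proves a conjecture of Kersting and Wakolbinger and one of Birkner, Dahmer, Diehl and Kersting.
\end{abstract}

\section{Introduction and main results}

In a $\Lambda$-coalescent \cite{DK99,P99,S99}, any given $k$ out of $b$ blocks merge at rate $\int p^{k-2}(1-p)^{b-k}\Lambda(dp)$. Started from $n$ singletons, the process generates a random tree with $n$ leaves. Let $Z_r(t)$ be the number of blocks with $r$ elements at time $t$. The length of order $r$ and the total length are
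\[
\ell_r=\ell^{(n)}_r=\int_0^\infty Z_r(t)\,dt\quad(1\le r<n),\qquad L^{(n)}=\sum_{r<n}\ell^{(n)}_r .
\]
These lengths govern the site frequency spectrum: in the infinite sites model, the number of mutations carried by $r$ individuals is, given the tree, Poisson with mean proportional to $\ell_r$.

Laws of large numbers for the lengths are proved in \cite{BBS07,BBL14,DiK19}. For the Beta$(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$, the fluctuations of $L^{(n)}$ were found in \cite{K12} and those of $\ell_1$ in \cite{DKW14}; their joint behaviour is studied in \cite{KSW14}. The closest result to ours is the theorem of Birkner, Dahmer, Diehl and Kersting \cite{BDDK}, who show that for this coalescent and fixed $k$ the vector $(\ell_1,\dots,\ell_k)$ has a multivariate stable limit. Kingman's coalescent is treated in \cite{DK15}. We know of no limit law for $\ell_r$ with $r\to\infty$ when $1<\alpha<2$. For general regularly varying $\Lambda$, the limit law of $L^{(n)}$ is stated as a conjecture in \cite[Section 2.3]{KW}.

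We remove both restrictions of \cite{BDDK}, on the measure and on the order. Let $\Lambda$ be a finite measure on $(0,1)$ and $\nu(dp)=p^{-2}\Lambda(dp)$. Our only assumption is that
\begin{equation}\label{RV}
y\mapsto\nu((y,1))\ \text{ varies regularly at $0$ with index $-\alpha$},\qquad 1<\alpha<2 .
\end{equation}
Put $\gamma=1/(\alpha-1)$, $\beta=\gamma+1>2$ and
\[
\psi(\lambda)=\int(e^{-\lambda p}-1+\lambda p)\,\nu(dp),\qquad \phi(\lambda)=\frac{\psi(\lambda)}\lambda,\qquad
C_{n,r}=\frac{(-1)^{r-1}n^r}{r!}\Big(\frac1\phi\Big)^{(r-1)}(n).
\]
Define $t_q=1/\phi(q)$, and define $a_q$ by $t_q\,\psi(1/a_q)=1$. These functions of $q$ vary regularly with indices $1-\alpha$ and $1/\alpha-1$. Let $\cS$ be the spectrally positive stable process with $\E e^{-\theta\cS_s}=e^{s\theta^\alpha}$, and let
\[
\su_s(\zeta)=\big(\zeta^{1-\alpha}+(\alpha-1)s\big)^{-\gamma},\qquad
\sv_s(\zeta)=\partial_\zeta\su_s(\zeta)=\big(1+(\alpha-1)s\zeta^{\alpha-1}\big)^{-\beta}.
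\]

\begin{theorem}[Fixed orders]\label{T1}
Let $g_r(s)$ be the coefficient of $z^r$ in $-\su_s(1-z)^{2-\alpha}$. For every $k$, as $n\to\infty$,
\[
\Big(\frac{C_{n,r}-\ell_r^{(n)}}{n\,t_na_n}\Big)_{1\le r\le k}\tod\Big(\int_0^\infty g_r(s)\,d\cS_s\Big)_{1\le r\le k}.
\]
\end{theorem}

For $s>0$ the function $\sv_s$ is completely monotone and integrable on vertical lines. So it is the Laplace transform of a continuous probability density, which we write as $x\,\sn_s(x)$. With $\rho(s)=\sn_s(1)$, scaling gives $\sn_s(x)=x^{-2}\rho(sx^{1-\alpha})$. For an order $r=r(n)$ we use the notation
\[
m=\frac nr,\qquad\kappa_n=\frac n{r^2},\qquad \fs=t_ma_m\kappa_n,\qquad\fg=t_m\sqrt{\kappa_n}.
\]

\begin{theorem}[Growing orders]\label{T2}
Let $r=r(n)<n$ tend to infinity. In i) and ii) let $r_1,\dots,r_k$ be distinct orders with $r_j/r\to x_j\in(0,\infty)$.

i) If $\kappa_n\to\infty$, then $\ell_{r_j}=C_{n,r_j}-\fs X_{n,j}+\fg Y_{n,j}$, where
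\[
(X_{n,j},Y_{n,j})_{j\le k}\tod\Big((2-\alpha)\int_0^\infty\cS_s\,\sn_s(x_j)\,ds,\ \ \Sigma\,x_j^{\alpha-2}\mathcal N_j\Big)_{j\le k},\qquad
\Sigma^2=\frac{2(\alpha-1)}{(2-\alpha)\Gamma(2\alpha-2)} .
\]
Here the $\mathcal N_j$ are standard normal, independent of each other and of $\cS$.

ii) If $\kappa_n\to\kappa\in(0,\infty)$, then the variables $\ell_{r_j}/t_{n/r_j}$ converge jointly in distribution to independent limits. The $j$-th limit is the sum of a Poisson$(\alpha\kappa/x_j^2)$ number of independent copies of a variable $Y$ with
\[
\P(Y>y)=\gamma\int_0^\infty\rho(s)\,(1+y/s)^{-\beta-1}\,\frac{ds}s,\qquad y\ge0 .
\]

iii) If $\kappa_n\to0$, then $\P(\ell_r=0)\to1$.
\end{theorem}

Every sequence of orders has a subsequence covered by one of the two theorems. For the Beta-coalescent all scales are explicit.

\begin{corollary}\label{C}
Let $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ and $d_\alpha=\alpha(\alpha-1)\Gamma(\alpha)$. Then $t_q\sim d_\alpha q^{1-\alpha}$ and $a_q\sim q^{1/\alpha-1}$. In Theorems \ref{T1} and \ref{T2} one may replace $C_{n,r}$ by $c_rn^{2-\alpha}$, where $c_r=\alpha(\alpha-1)^2\Gamma(r+\alpha-2)/r!$. In particular, with $X=(2-\alpha)\int_0^\infty\cS_s\rho(s)\,ds$,
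\begin{align*}
\frac{c_rn^{2-\alpha}-\ell_r}{d_\alpha\,n^{1-\alpha+1/\alpha}\,r^{\alpha-2-1/\alpha}}&\tod X&&\text{if } r\to\infty,\ r=o(n^{1-\alpha/2}),\\
\frac{c_rn^{2-\alpha}-\ell_r}{d_\alpha\,n^{3/2-\alpha}\,r^{\alpha-2}}&\tod c^{-1/\alpha}X+\Sigma\,\mathcal N_1&&\text{if } r/n^{1-\alpha/2}\to c\in(0,\infty],\ r=o(\sqrt n).
\end{align*}
\end{corollary}

\begin{remark}\rm
Substitute $1-\gamma t=\su_s(1)$ and $d\cS'_t=\su_s(1)\,d\cS_s$. Then $\cS'$ is the stable process of \cite{BDDK}, and Theorem \ref{T1} gives a generating function for their coefficient matrix $R$. Since $g_1(s)=(2-\alpha)\su_s(1)$ and $g_2(s)=\frac12g_1(s)(\alpha-\su_s(1)^{\alpha-1})$, we recover their $R_{11}=(2-\alpha)d_\alpha$ and obtain $R_{12}=\alpha R_{11}/2$, $R_{22}=-R_{11}/2$. The last two values differ from those printed in the arXiv version of \cite{BDDK}. As a check, a large merger at time $0$ acts like a reduction of $n$, which requires $(R_{12}+R_{22})/R_{11}=c_2/c_1=(\alpha-1)/2$. Our values satisfy this relation and the printed ones do not.
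\end{remark}

For the total length put $h(q)=q\,t_q$, $\alpha_*=(1+\sqrt5)/2$ and
\[
G(n)=\int_1^nt_q\,dq,\qquad \mathcal I=\int_1^\infty\frac{\psi(h(q))}{\psi(q)}\,dq .
\]
The integrand of $\mathcal I$ has index $\alpha-\alpha^2$, so $\mathcal I=\infty$ for $\alpha<\alpha_*$ and $\mathcal I<\infty$ for $\alpha>\alpha_*$.

\begin{theorem}[Total length]\label{T3}
Jointly with the convergence in Theorem \ref{T1} the following holds.

i) If $\alpha<\alpha_*$, then $(G(n)-L^{(n)})/(nt_na_n)\tod\int_0^\infty\su_s(1)^{2-\alpha}\,d\cS_s$.

ii) If $\alpha=\alpha_*$ and $\mathcal I=\infty$, define $b_n$ by $\int_1^n\psi(h(q)/b_n)\,dq/\psi(q)=1$. Then $(G(n)-L^{(n)})/b_n$ converges in distribution to a copy of $\cS_1$ that is independent of $\cS$.

iii) If $\mathcal I<\infty$, then $G(n)-L^{(n)}$ converges in distribution to a variable $L_\infty$ that has no atoms and is independent of $\cS$.
\end{theorem}

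The limit in i) has the law of $(1+\alpha-\alpha^2)^{-1/\alpha}\cS_1$. This is the conjecture in \cite[Section 2.3]{KW}. To compare, note that $\psi(q)\sim\gamma\Gamma(2-\alpha)\nu((1/q,1))$, that the sequence called $a_n$ there is asymptotic to $\Gamma(2-\alpha)^{-1/\alpha}na_n$, and that the two centerings differ by $O(1)$. Part iii) contains the statement for $\alpha>\alpha_*$ that is conjectured in a remark in \cite[Section 1]{BDDK}. We do not treat $\alpha\in\{1,2\}$, or joint laws of growing orders of different magnitudes.

\medskip
The proofs do not use the jump chain, on which \cite{BDDK} is based. We regard the leaves as a sample from the coalescent on $\mathbb N$ and separate two sources of randomness. The first is the tree of block frequencies. Its Laplace transform follows the equation $\dot u=-\psi(u)$, perturbed by a L\'evy process, and this produces the stable term. We control the transform on a whole vertical line, which lets us extract a single order $r$. The second source is the sampling, which produces the Gaussian and Poisson terms.

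Several ingredients have precedents. The equation $\dot u=-\psi(u)$ describes the block frequencies to first order in \cite{BLG06}, and the generating function $\su_s(1-z)$ appears in the hydrodynamic limit of \cite{MP}. The martingale comparison with this equation goes back to \cite{BBL10}. The L\'evy process drives the fluctuations of the number of blocks in \cite{LT15,KSW14}. A transition from normal to Poisson limits at size $\sqrt n$ is known for subtree counts in binary search trees \cite{FMP,F08}; see \cite{KV} for Poisson approximation in Bienaym\'e trees.

Section \ref{S2} contains the approximations, and Section \ref{S3} combines them.

\section{Approximations}\label{S2}

\subsection{Preparations}

We write $X\lesssim Y$ if $|X|\le CY$ with $C$ independent of $n,r,t,\lambda$, and $\asymp$ for two-sided bounds. The letter $\eta$ denotes a positive exponent that can be made arbitrarily small and may change from line to line. It usually comes from Potter's bounds \cite[Theorem 1.5.6]{BGT}.

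\paragraph{The coalescent.}
Take a Poisson process of atoms $(t,p,e)$, where $(t,p)$ has intensity $dt\,\nu(dp)$ and $e=(e_i)$ is a sequence of independent Bernoulli$(p)$ variables. Let $(\cF_t)$ be its filtration. At an atom, enumerate the blocks by their least elements, mark those with $e_i=1$, and merge the marked blocks. This defines the coalescent on $\mathbb N$, and by restriction all $n$-coalescents.

Since $\int^\infty dq/\psi(q)<\infty$, the coalescent comes down from infinity \cite{Sch00,BLG06}. At time $t>0$ it has $N_t<\infty$ blocks, with frequencies $P_i(t)>0$ summing to $1$, and its height $H$ is finite. We have $\max_iP_i(t)\to0$ as $t\to0$, because $\E\sum_iP_i(t)^2\le t\Lambda((0,1))$. Let $N^{(n)}_t$ be the number of blocks of the $n$-coalescent.

Let $\cG$ be generated by the pairs $(t,p)$ and by the unlabelled tree of blocks with their frequencies. By exchangeability and the paintbox theorem \cite{Ki82}, the leaves are independent given $\cG$, and each lies in a given block with probability equal to its frequency. Put
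\[
U_t(\lambda)=\sum_i\big(1-e^{-\lambda P_i(t)}\big),\qquad V_t(\lambda)=\sum_iP_i(t)e^{-\lambda P_i(t)},
\]
so that $U_{0+}=\lambda$ and $V_{0+}=1$.

\paragraph{The function $\psi$.}
By Karamata's theorem, the image of $\nu/\psi(q)$ under $p\mapsto x=qp$, weighted by $x\wedge x^2$, converges weakly as $q\to\infty$ to $(x\wedge x^2)x^{-1-\alpha}dx/\Gamma(-\alpha)$. Hence
\begin{equation}\label{psi1}
\psi(q\zeta)/\psi(q)\to\zeta^\alpha,\qquad\psi'(q\zeta)/\phi(q)\to\alpha\zeta^{\alpha-1},
\end{equation}
locally uniformly on $\{\re\zeta\ge0,\ \zeta\ne0\}$. Also $|\psi^{(j)}(q)|\asymp\psi(q)/q^j$ for $q\ge1$ and $j\le3$. The integral representation gives $\psi(q)\asymp\int (pq)\wedge(pq)^2\,\nu(dp)$ for all $q>0$ and, for $\re\lambda\ge0$,
\begin{equation}\label{psi2}
\re\psi(\lambda)\le\psi(\re\lambda),\quad\re\psi'(\lambda)\ge\psi'(\re\lambda),\quad|\psi^{(j)}(\lambda)|\le|\psi^{(j)}(\re\lambda)|\quad(j=2,3).
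\end{equation}

\paragraph{The L\'evy process.}
Let $S_t$ be the compensated sum of the values $p$ of the atoms up to time $t$, and let $\cE_t=e^{-S_t}\prod(1-p)e^p$, the product running over the same atoms. Then $\E e^{-\theta S_t}=e^{t\psi(\theta)}$, so $(S_{st_m}/a_m)_{s\ge0}$ converges to $\cS$ in Skorohod space as $m\to\infty$. If $Y$ is predictable and $|Y_t|\le y_t$ with $y$ deterministic, then
\begin{equation}\label{tail}
\P\Big(\sup_{t\le t_0}\Big|\int_0^tY\,dS\Big|>x\Big)\lesssim\int_0^{t_0}\psi(y_t/x)\,dt .
\end{equation}
Indeed, use Doob's $L^2$ inequality for the jumps with $py_t\le x$ and a first moment bound for the others.

\paragraph{The flow.}
Let $u_t=u_t(\lambda)$ solve $\dot u=-\psi(u)$, $u_0=\lambda$. Put $\bar u_t=u_t(\infty)$ and
\[
v_t=\partial_\lambda u_t=\frac{\psi(u_t)}{\psi(\lambda)}=\exp\Big(-\int_0^t\psi'(u_{t'})\,dt'\Big).
\]
For the rest of Section \ref{S2} we assume $m\to\infty$ and use the notation
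\[
q=\frac m4,\quad T=t_{m^{1/8}},\quad\lambda=m\zeta,\quad s=\frac t{t_m},\quad\vartheta=\frac t{t_{|\lambda|}},\quad\tau=\vartheta\wedge1 .
\]
Estimates are uniform in $t\le T$ and $\re\lambda\ge q$. Note that $t_{|\lambda|}\lesssim t_m\lesssim|\zeta|\,t_{|\lambda|}$.

\begin{lemma}\label{flow}
i) $\phi(|u_t|)\asymp1/(t+t_{|\lambda|})$. Consequently $|u_t|\asymp|\lambda|\wedge\bar u_t$ and
\[
(1+\vartheta)^{-\gamma-\eta}\lesssim|u_t/\lambda|\lesssim(1+\vartheta)^{-\gamma+\eta},\qquad|v_t|\asymp|u_t/\lambda|/(1+\vartheta).
\]
ii) $\re u_t\ge u_t(q)$ and $\re u_t\gtrsim\tau|u_t|$.

iii) $u_t/\bar u_t\to1$ as $m,\vartheta\to\infty$, and $t\psi'(\bar u_t)\to\beta$ as $t\to0$. Moreover $u_{st_m}(m\zeta)/m\to\su_s(\zeta)$ locally uniformly, and $\bar u_{st_m}/m\to\su_s(\infty)$ for $s>0$.
\end{lemma}

\begin{proof}
The first bound in ii) follows from \eqref{psi2}. Since $u_T(q)\to\infty$, we may apply \eqref{psi1} along the flow. Let $\Theta(\lambda)=\int_\lambda^\infty dz/\psi(z)$, integrated along a ray. Then
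\[
\Theta(u_t)=\Theta(\lambda)+t,\qquad\Theta(\lambda)\sim\gamma\,t_{|\lambda|}\,e^{-i(\alpha-1)\arg\lambda}.
\]
As $(\alpha-1)\pi/2<\pi/2$, we get $|\Theta(u_t)|\asymp t+t_{|\lambda|}$, which gives i). Part iii) follows from the same two relations.

Finally $\frac d{dt}\arg u_t=-\operatorname{Im}\phi(u_t)$. By \eqref{psi1} and i), $|\arg u_t|$ decreases at a rate $\gtrsim1/(t+t_{|\lambda|})$ as long as it exceeds $\pi/4$. This proves the second bound in ii).
\end{proof}

By i) we can fix $0<\delta<\alpha-1$ such that
\begin{equation}\label{vbound}
|v_t(m\zeta)|\lesssim(1+s|\zeta|^\delta)^{-2-\delta}.
\end{equation}

\paragraph{Localisation.}
We use the theorem of Berestycki, Berestycki and Limic \cite[Theorem 1]{BBL10} that
\begin{equation}\label{BBL}
N_t/\bar u_t\to1\quad\text{almost surely as }t\to0 .
\end{equation}
Fix $K\ge1$, a small $\eta_0>0$, and exponents $2-\alpha<b_-<1/\alpha<b_+<1\wedge\frac8{7\alpha}$. Put $\epsilon_t=Ka_m(s^{b_-}\vee s^{b_+})$; then $\epsilon_T\to0$. Let $\sigma$ be the infimum of the times $t>0$ at which one of the inequalities
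\[
|\cE_t-1|\le\epsilon_t,\qquad N_t\le2\bar u_t,\qquad U_t(q)\ge(1-\eta_0)u_t(q)
\]
fails. Put $\cS^{(m)}_s=(1-\cE_{st_m})/a_m$.

\begin{lemma}\label{loc}
i) For $\varepsilon>0$, $\ \lim_{t_0\to0}\limsup_n\P\big(\sup_{t\le t_0}|N_t^{(n)}/u_t(n)-1|>\varepsilon\big)=0$.

ii) $\limsup_m\P(\sigma\le T)\le C/K$, with $C$ independent of $K$.

iii) $\cS_s^{(m)}-S_{st_m}/a_m\to0$ locally uniformly in probability.
\end{lemma}

\begin{proof}
i) Define $t_\pm$ by $\bar u_{t_\pm}=(1\pm\varepsilon)n$. By \eqref{BBL}, $N_{t_-}\le n\le N_{t_+}$ with probability tending to $1$. On this event the Markov property and consistency allow us to couple $N^{(n)}$ below $N_{t_++\cdot}$, and also above $N_{t_-+\cdot}$. Since $u_t$ is concave, $\bar u_{t_\pm+t}=u_t((1\pm\varepsilon)n)$ is within a factor $1\pm\varepsilon$ of $u_t(n)$. Now apply \eqref{BBL} again.

ii), iii) With probability tending to $1$ there is no atom with $p>1/2$ before time $T$. Then $|\log\cE_t+S_t|\le\sum p^2$, and this sum has mean $O(t)$. As $t_m=o(a_m)$, we obtain iii). With \eqref{tail} we also see that, for $x\le1$, the probability of $\sup_{t\le t_0}|\cE_t-1|>x$ is $\lesssim t_0\psi(1/x)$. Apply this on the dyadic intervals $2^{j-1}\le s\le2^j$, $j\in\mathbb Z$. By convexity of $\psi$ and Potter's bounds, the first inequality fails with probability at most a constant times
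\[
K^{-1}\Big(\sum_{j\le0}2^{j(1-b_-(\alpha+\eta))}+\sum_{j>0}2^{j(1-b_+(\alpha-\eta))}\Big)\lesssim K^{-1}.
\]
The second inequality is covered by \eqref{BBL}. For the third, $U_t(q)$ is the conditional mean, given $\cG$, of the number of blocks hit by a Poisson$(q)$ number of leaves. So $U_t(q)\ge(1-o(1))\E[N_t^{(n')}\mid\cG]$ with $n'=\lfloor(1-\eta_0/2)q\rfloor$, and i) applies.
\end{proof}

From now on constants may depend on $K$. By ii), a statement in probability holds if it holds on $\{\sigma>T\}$ for every $K$.

\subsection{The perturbed flow and the stable term}

Let $f(x)=e^{-nx}(nx)^r/r!$ and $A_t=\sum_if(P_i(t))$. This is the conditional mean of $Z_r(t)$, given $\cG$, for a sample of Poisson$(n)$ size. Stirling's formula gives
\begin{equation}\label{fbound}
\sqrt r\,f(x)\le e^{-r(mx-1-\log mx)}\le e\,mx\,e^{-mx}.
\end{equation}
For $r\ge2$ let $\chi_r(d\zeta)=\frac1{2\pi}(1-\zeta/r)^{-r}dy$ on the line $\zeta=\frac12+iy$, and let $\chi_1$ be the unit mass at $\zeta=1$. For $r\ge2$ we have $|1-\zeta/r|^{-r}\le2/(1+y^2/2r)$. So $\chi_r$ has a uniformly bounded density, and its total variation is $\lesssim\sqrt r$. For $F$ bounded and analytic on $\re\zeta>1/4$, Cauchy's formula gives $\int F\,d\chi_r=r(-r)^{r-1}F^{(r-1)}(r)/(r-1)!$. Therefore
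\begin{equation}\label{rep}
A_t=\kappa_n\int V_t(m\zeta)\,\chi_r(d\zeta),\qquad C_{n,r}=\kappa_n\int\frac{\chi_r(d\zeta)}{\phi(m\zeta)} .
\end{equation}
Put $\rho_r(s)=\int\sv_s\,d\chi_r$. By Laplace inversion, $\rho_r(s)\to\rho(s)$ as $r\to\infty$.

An atom with parameter $p\gg1/m$ multiplies $U$ by about $1-p$. We build this into the flow by defining
\[
\frac d{dt}\tilde u_t=-\frac{\psi(\cE_t\tilde u_t)}{\cE_t},\quad\tilde u_0=\lambda,\qquad\hat u_t=\cE_t\tilde u_t,\qquad
\hat v_t=\partial_\lambda\hat u_t=\cE_t\exp\Big(-\int_0^t\psi'(\hat u_{t'})\,dt'\Big),
\]
and $\hat A_t=\kappa_n\int\hat v_t(m\zeta)\,\chi_r(d\zeta)$. Our approximations are
\begin{equation}\label{chain}
\ell_r\approx\int_0^HA_t\,dt\approx\int_0^T\hat A_t\,dt\approx C_{n,r}-\fs I_{n,r},\qquad I_{n,r}=(2-\alpha)\int_0^{T/t_m}\cS^{(m)}_s\rho_r(s)\,ds .
\end{equation}
We treat them from right to left. Below, $\partial=\partial_\lambda$.

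\begin{lemma}\label{pert}
For large $m$ and $t<\sigma$:

i) $|\hat u_t-u_t|\lesssim\epsilon_t|u_t|$, $\ \re\hat u_t=(1+o(1))\re u_t$, and $|\hat v_t-v_t|\lesssim\epsilon_t|v_t|$.

ii) $|\partial\hat v_t|\lesssim|v_t/\lambda|$ and $|\partial\hat v_t-\partial v_t|\lesssim a_m(1+s)|v_t/\lambda|$.

iii) If $s\le1$, then $m^2|\partial^2\hat v_t|\lesssim s\wedge|\zeta|^{-1-\delta}$.
\end{lemma}

\begin{proof}
i) Let $c$ be a small constant. As long as $|\tilde u-u|\le c\re u$, \eqref{psi1} gives
\begin{equation}\label{theta}
\frac d{dt}\big(\Theta(\tilde u_t)-\Theta(u_t)\big)=\frac{\psi(\cE_t\tilde u_t)}{\cE_t\psi(\tilde u_t)}-1=(\alpha-1+o(1))(\cE_t-1),
\end{equation}
and $\Theta'=-1/\psi$ differs from $-1/\psi(u_t)$ by a factor $1+O(c)$ on the segment $[u_t,\tilde u_t]$. Hence
\[
|\tilde u_t-u_t|\lesssim t\epsilon_t\psi(|u_t|)\asymp\epsilon_t\tau|u_t|=o(\re u_t).
\]
By continuity this holds for all $t<\sigma$. Since $\cE$ is real, the first two claims follow. On the segment $[u_t,\hat u_t]$, \eqref{psi2} and Lemma \ref{flow} ii) now give
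\begin{equation}\label{seg}
|\psi^{(j)}|\lesssim\tau^{\alpha-j-\eta}\,\psi(|u_t|)/|u_t|^j,\qquad j=2,3 .
\end{equation}
Use $\epsilon_{t'}\le(t'/t)^{b_-}\epsilon_t$ for $t'\le t$ to get
\[
|\log(\hat v_t/v_t)|\lesssim\epsilon_t+\epsilon_t\int_0^\vartheta(x/\vartheta)^{b_-}(x\wedge1)^{\alpha-2-\eta}\frac{dx}{1+x}\lesssim\epsilon_t .
\]

ii) We have $\partial\hat v_t=-\hat v_t\hat B_t$ with $\hat B_t=\int_0^t\psi''(\hat u)\hat v\,dt'$, and likewise without hats. By \eqref{seg} and Lemma \ref{flow} i),
\[
|\psi''(\hat u_t)\hat v_t|\lesssim\frac{\tau^{\alpha-2-\eta}}{|\lambda|t_{|\lambda|}(1+\vartheta)^2},\qquad
|\psi''(\hat u_t)\hat v_t-\psi''(u_t)v_t|\lesssim\frac{\epsilon_t\,\tau^{\alpha-3-\eta}}{|\lambda|t_{|\lambda|}(1+\vartheta)^2}.
\]
Here $\epsilon_t\lesssim a_m(\vartheta^{b_-}\vee\vartheta^{b_+})$ with $b_->2-\alpha$ and $b_+<1$. Integration gives $|\hat B_t|\lesssim1/|\lambda|$ and $|\hat B_t-B_t|\lesssim a_m/|\lambda|$. Together with i) this proves ii).

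iii) Differentiating once more,
\[
\partial^2\hat v_t=\hat v_t\Big(\hat B_t^2+\int_0^t\psi''(\hat u)\hat v\hat B\,dt'-\int_0^t\psi'''(\hat u)\hat v^2\,dt'\Big).
\]
For $s\le1$ we have $\re\hat u\gtrsim m$ and $|\hat v|\lesssim1$, so \eqref{psi2} bounds this by $Cs/m^2$. For the other bound, the first two terms are $\lesssim|\lambda|^{-2}$ by the proof of ii). By \eqref{seg}, so is the part of the third with $t'>t_{|\lambda|}$. For $t'\le t_{|\lambda|}$, Lemma \ref{flow} ii) gives $\re\hat u_{t'}\ge c\,(m+t'\psi(|\lambda|))$. The remaining part is therefore at most a constant times
\[
\int_0^\infty\big|\psi'''\big(c\,(m+t'\psi(|\lambda|))\big)\big|\,dt'\lesssim\frac{\psi''(m)}{\psi(|\lambda|)}\lesssim m^{-2}|\zeta|^{-1-\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{stable}
On $\{\sigma>T\}$:

i) $|\hat A_t|\lesssim\kappa_n(1+s)^{-2-\delta}$. If $r\ge3$, then also $|\hat A_t|\lesssim\kappa_ns^{\delta/2}$.

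ii) If $r\to\infty$, then $\hat A_{st_m}/\kappa_n\to\rho(s)$ for every $s>0$.

iii) $\int_0^T\hat A_t\,dt=C_{n,r}-\fs\,(I_{n,r}+o(1))+o(\fg)$.
\end{lemma}

\begin{proof}
For $r\ge2$ we can integrate by parts:
\begin{equation}\label{parts}
\int F\,d\chi_r=-\frac r{2\pi(r-1)}\int F'(\zeta)\,(1-\zeta/r)^{1-r}\,dy,\qquad|1-\zeta/r|^{1-r}\le2 .
\end{equation}
For $r\ge3$ this can be repeated.

i) For $r\le2$ use \eqref{vbound} directly. For $r\ge3$ and $s\ge1$ use \eqref{parts}, Lemma \ref{pert} ii) and \eqref{vbound}. For $r\ge3$ and $s\le1$ integrate by parts twice and use Lemma \ref{pert} iii).

ii) We have $\hat v_{st_m}(m\zeta)\to\sv_s(\zeta)$ and $|\hat v_t|\lesssim\psi(\bar u_t)/\psi(|\lambda|)$. For fixed $s$ the latter is $O(|\zeta|^{-1-\delta})$, so dominated convergence applies.

iii) First, $\int_0^Tv_t\,dt=1/\phi(\lambda)-u_T/\psi(\lambda)$ with $|u_T|\lesssim m^{1/8}$. So by \eqref{rep}
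\[
\kappa_n\int_0^T\!\!\int v_t(m\zeta)\,\chi_r(d\zeta)\,dt=C_{n,r}+O(t_mm^{1/8}r^{-1/2})=C_{n,r}+o(\fg).
\]
Next, \eqref{theta} and Lemma \ref{flow} iii) give, locally uniformly in $s\ge0$ and $\re\zeta>1/4$,
\[
\frac{(\hat u_{st_m}-u_{st_m})(m\zeta)}{m\,a_m}=-\su_s(\zeta)\,\cS_s^{(m)}+(\alpha-1)\,\su_s(\zeta)^\alpha\int_0^s\cS^{(m)}_{s'}\,ds'+o(1).
\]
By analyticity this expansion can be differentiated in $\zeta$. Differentiate twice, integrate over $s\le R$, and integrate the last term by parts using $\su_s^\alpha=-\partial_s\su_s$. Since $|\cS^{(m)}_s|\lesssim1+s$, the boundary term is $O(R^{-\delta})$. The range $s>R$ is controlled by Lemma \ref{pert} ii) and \eqref{vbound}. Letting $R\to\infty$ we obtain, for each $\zeta$,
\[
\frac m{t_ma_m}\int_0^T(\partial\hat v_t-\partial v_t)(m\zeta)\,dt=-(2-\alpha)\int_0^{T/t_m}\cS_s^{(m)}\,\partial_\zeta\sv_s(\zeta)\,ds+o(1).
\]
Both integral terms are $\lesssim|\zeta|^{-1}\int_0^\infty(1+s)(1+s|\zeta|^\delta)^{-2-\delta}ds\lesssim|\zeta|^{-1-\delta}$. So \eqref{parts} and dominated convergence prove iii) for $r\ge2$. For $r=1$ differentiate only once and put $\zeta=1$.
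\end{proof}

The deterministic case $\cE\equiv1$ of this argument shows that $|\rho_r(s)|\lesssim(1+s)^{-2-\delta}$ uniformly in $r$, and that $C_{n,r}\sim t_m\kappa_n\int_0^\infty\rho(s)\,ds$ if $r\to\infty$ and $\kappa_n\gtrsim1$.

\subsection{Quantifying the second approximation in \eqref{chain}}

In this subsection we condition on the event that no atom in $[0,T]$ has $p>1/2$. Its probability tends to $1$. The remaining atoms still form a Poisson process, and $S$ acquires the drift $-c_*$, where $c_*=\int_{p>1/2}p\,\nu(dp)$.

For a bounded function $\varphi$ with $\varphi(0)=0$ write $\langle\varphi\rangle=\sum_i\varphi(P_i)$. At an atom let $|e|=\sum_{i\le N}e_i$ and $X=\sum_ie_iP_i$, and let $\E_p$ denote expectation over the marks. The process $\langle\varphi\rangle/\cE$ jumps by
\[
\frac{\Delta}{(1-p)\cE_{t-}},\qquad\Delta=\varphi(X)-\sum_i(e_i-p)\varphi(P_i).
\]
Let $M(\varphi)$ be the compensated sum of these jumps, stopped at $\sigma$. It\^o's formula gives, for $t<\sigma$,
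\begin{equation}\label{ito}
d\frac{\langle\varphi\rangle}{\cE}=dM(\varphi)+\frac{\mathcal D(\varphi)}{\cE}\,dt,\qquad
\mathcal D(\varphi)=\int_{p\le1/2}\Big(\frac{\E_p\varphi(X)}{1-p}-p\langle\varphi\rangle\Big)\nu(dp)-c_*\langle\varphi\rangle .
\end{equation}
The predictable quadratic variation of $M(\varphi)$ has density $\lesssim Q_t(\varphi):=\int_{p\le1/2}\E_p|\Delta|^2\,\nu(dp)$. We apply \eqref{ito} from a positive time, when there are finitely many blocks, and let this time decrease to $0$. The bounds below justify the limit.

Put $\varphi_\lambda(x)=xe^{-\lambda x}$ and $\pi_t=v_t(q)^{1-2\eta_0}$. By Lemma \ref{flow} i),
\begin{equation}\label{pi}
\pi_t/\pi_{t'}\lesssim\big((1+s')/(1+s)\big)^{\beta-\eta}\qquad(t'=s't_m\le t).
\end{equation}

\begin{lemma}\label{dyn}
For large $m$ and $t<\sigma$:

i) $\mathcal D(1-e^{-\lambda\cdot})=-\psi(U_t)+O(\phi(|u_t|))$ and $Q_t(1-e^{-\lambda\cdot})\lesssim\psi(|u_t|)$.

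ii) $\mathcal D(\varphi_\lambda)=-\psi'(U_t)V_t+O\big(\psi''(u_t(q))V_t(q)\big)$.

iii) $Q_t(\varphi)\lesssim t^{-1}\sup_{z\ge0}\sum_i|\varphi(z+P_i(t))|^2$.

\noindent Moreover:

iv) $\E[V_t(q);t<\sigma]\le\pi_t$.

v) If $|\varphi|\le\varphi_q$, then $\E[Q_t(\varphi);t<\sigma]\lesssim(s\wedge\pi_t)/(mt)$.
\end{lemma}

\begin{proof}
Put $w_i=1-e^{-\lambda P_i}$ and $\Xi=\sum|w_i|$. Then $\Xi\le|\lambda|\wedge2N_t\lesssim|u_t|$, $|w_i|^2\le2\re w_i$ and $\re U\ge U(q)$. For $p\le1/2$ the numbers $1-pw_i$ and $e^{-pw_i}$ have modulus at most $e^{-p\re w_i/2}$, and they differ by at most $p^2\re w_i$. Telescoping gives
\begin{equation}\label{prod}
\Big|\prod_j(1-pw_j)-e^{-pU}\Big|\lesssim p\,(1\wedge p\Xi),\qquad
\Big|\prod_{j\ne i}(1-pw_j)-e^{-pU}\Big|\lesssim p\,e^{-pU(q)/4}.
\end{equation}

i) Here $\E_p\varphi(X)=1-\prod(1-pw_j)$, which has modulus at most $2\wedge p\Xi$. Thus, by \eqref{prod}, replacing $\E_p\varphi(X)/(1-p)$ by $1-e^{-pU}$ costs $O(\int p(1\wedge p\Xi)\,\nu(dp))=O(\phi(|u_t|))$. The missing range $p>1/2$ costs $O(1)$. This proves the first claim.

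If $p\Xi>1$, then $\E_p|\Delta|^2\lesssim1+p\sum|w_i|^2\lesssim p\Xi$. If $p\Xi\le1$, use $|\Delta|\le p\Xi+\sum_{i<j}e_ie_j|w_iw_j|$ and expand the square to get $\E_p|\Delta|^2\lesssim p^2\Xi^2$. This proves the second claim.

ii) We have $\E_p\varphi_\lambda(X)=p\sum_i\varphi_\lambda(P_i)\prod_{j\ne i}(1-pw_j)$. By \eqref{prod},
\[
\E_p\varphi_\lambda(X)/(1-p)=p\,e^{-pU}V+O\big(p^2e^{-pU(q)/4}V(q)\big).
\]
Integrate over $p\le1/2$, and note that $\int_{p>1/2}p|e^{-pU}|\,\nu(dp)\le2\psi''(U(q))$.

iii) For $g\ge0$ put $\mathcal B(g)=\int_{p\le1/2}\E_p[g(X);|e|\ge2]\,\nu(dp)$. We claim that
\begin{equation}\label{QB}
Q_t(\varphi)\lesssim\mathcal B(|\varphi|^2)+t^{-1}\langle|\varphi|^2\rangle .
\end{equation}
If $pN>1$, then both $\E_p[|\varphi(X)|^2;|e|\le1]$ and the variance of $\sum e_i\varphi(P_i)$ are at most $p\langle|\varphi|^2\rangle$. If $pN\le1$, note that $\Delta-p\langle\varphi\rangle$ vanishes unless $|e|\ge2$. By Cauchy--Schwarz, both $|p\langle\varphi\rangle|^2$ and $\E_p[|\sum e_i\varphi(P_i)|^2;|e|\ge2]$ are $\lesssim p^2N\langle|\varphi|^2\rangle$. Since $\int p(1\wedge pN_t)\,\nu(dp)\lesssim\phi(N_t)\lesssim1/t$, \eqref{QB} follows.

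Now single out one marked block and change its mark to $0$. For $p\le1/2$ this gives
\[
\E_p[g(X);|e|\ge2]\le2p\sum_i\E_p[g(P_i+X);|e|\ge1]\le2p\,(1\wedge pN)\sup_z\sum_ig(z+P_i),
\]
and iii) follows.

iv) The drift of $V(q)$ is
\[
-\int_{p\le1/2}p\sum_i\varphi_q(P_i)\Big(1-\prod_{j\ne i}(1-pw_j)\Big)\nu(dp)\le-V(q)\big(\psi'(U(q)-1)-c_*\big),
\]
where now $\lambda=q$. As $\psi'$ is concave, this is at most $-(1-2\eta_0)\psi'(u_t(q))V(q)$. So $V(q)/\pi$, stopped at $\sigma$, is a supermartingale.

v) For $s\ge1$ use $\varphi_q^2\le\varphi_q/q$ and $\E_p[\varphi_q(X);|e|\ge2]\le p(1\wedge pN)V(q)$, then \eqref{QB} and iv). For $s\le1$ put $W=\langle\varphi_q^2\rangle$ and expand $X^2=\sum_{i,j}e_ie_jP_iP_j$ in $\varphi_q(X)^2$. The terms with $i\ne j$ contribute at most $p^2e^{-p(U(q)-2)}$ to $\E_p\varphi_q(X)^2$, and hence $O(\psi''(m))$ after integration. The terms with $i=j$ sum to at most $\sum e_i\varphi_q(P_i)^2$. So the drift of $W$ is at most $C\psi''(m)$, and $\mathcal B(\varphi_q^2)\lesssim\psi''(m)+W/t$. Thus $\E[W_t;t<\sigma]\lesssim t\psi''(m)\asymp s/m$, and \eqref{QB} gives the claim.
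\end{proof}

\begin{lemma}\label{Ulem}
$\E[|U_t-\hat u_t|^2;t<\sigma]\lesssim\tau|u_t|$.
\end{lemma}

\begin{proof}
By \eqref{psi2} and $\re U\ge0$,
\[
\re\int_0^1\psi'\big(\hat u+\theta(U-\hat u)\big)\,d\theta\ge\int_0^1\psi'\big((1-\theta)\re\hat u\big)\,d\theta=\phi(\re\hat u).
\]
Let $D=U/\cE-\tilde u$, so that $|D|\lesssim|u_t|$. By \eqref{ito} and Lemma \ref{dyn} i), the drift of $|D|^2$ is at most $-2\phi(\re\hat u_t)|D|^2+C\psi(|u_t|)$. For $\vartheta\le\vartheta_0$, with $\vartheta_0$ fixed, this gives the bound $Ct\psi(|\lambda|)\asymp\tau|u_t|$.

Choose $\vartheta_0$ so large that $2\phi(\re\hat u_t)\ge\frac32\phi(\bar u_t)$ for $\vartheta\ge\vartheta_0$, using Lemma \ref{flow} iii). In this range the drift of $\bar u_t^{-3/2}|D_t|^2$ is at most $C\bar u_t^{-3/2}\psi(\bar u_t)$, whose time integral is $\lesssim\bar u_t^{-1/2}$. Hence $\E[|D_t|^2;t<\sigma]\lesssim\bar u_t\asymp|u_t|$.
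\end{proof}

Fix $s>0$. By this lemma and \eqref{BBL}, the total mass and the Laplace transform of $m^{-1}\sum_i\delta_{mP_i(st_m)}$ converge in probability to those of $\sn_s(x)\,dx$. The limit is a finite measure without atoms. Therefore, if $\mathcal W$ is a union of boundedly many intervals of length $o(1/m)$,
\begin{equation}\label{diffuse}
\sup_{z\ge0}\#\{i:z+P_i(st_m)\in\mathcal W\}=o_\P(m).
\end{equation}

\begin{lemma}\label{noise}
We have $\int_T^HA_t\,dt=o_\P(\fg)$. On $\{\sigma>T\}$,
\[
\int_0^T(1+1/s)\,|A_t-\hat A_t|\,dt=O_\P(\fg),
\]
and this integral is $o_\P(\fg)$ if $r\to\infty$.
\end{lemma}

\begin{proof}
The process $V_t(q)$ is nonincreasing. So by \eqref{fbound} and Lemma \ref{dyn} iv),
\[
\int_T^HA_t\,dt\lesssim H\,m\,r^{-1/2}V_T(q)=O_\P\big(r^{-1/2}m^{1-7\alpha/8+\eta}\big).
\]
This is $o_\P(\fg)$, since $\fg=r^{-1/2}m^{3/2-\alpha+o(1)}$.

For the main estimate let $\|\cdot\|_j$ denote the $L^j$ norm on $\{t<\sigma\}$, and write
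\[
\frac{V_t-\hat v_t}{\cE_t}=D_t^0+D_t^1,\qquad D^0_t=\int_0^t(t'/t)^\beta\,dM_{t'}(\varphi_\lambda).
\]
Put $\omega(s)=s^{1/2}\wedge s^{-\beta/2+\eta}$. As $\beta>2$, the function $(1+1/s)\omega(s)$ is integrable. Lemma \ref{dyn} v) gives $\|D_t^0\|_2\lesssim m^{-1/2}\omega(s)$.

\emph{The term $D^0$.} By linearity, $\kappa_n\int D^0_t\,d\chi_r=\int_0^t(t'/t)^\beta\,dM_{t'}(f)$. By \eqref{fbound} and Lemma \ref{dyn} v), $\|Q_t(f)\|_1\lesssim\kappa_n(s\wedge\pi_t)/t$. So this term has $L^2$ norm $\lesssim\sqrt{\kappa_n}\,\omega(s)$ and contributes $O_\P(\fg)$.

Let $r\to\infty$. Then $rf^2\le1$, and $rf^2\to0$ uniformly outside a suitable interval of length $o(1/m)$. For fixed $s$, Lemma \ref{dyn} iii) and \eqref{diffuse} show that $tQ_t(f)/\kappa_n$ is bounded on $\{t<\sigma\}$ and tends to $0$ in probability there. By dominated convergence the contribution is $o_\P(\fg)$.

\emph{The term $D^1$.} By \eqref{ito} and Lemma \ref{dyn} ii), $\frac d{dt}D^1=-\psi'(U)D^1+F_1+F_2+F_3$, where
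\[
F_1=\big(\beta/t-\psi'(U)\big)D^0,\qquad F_2=\big(\psi'(\hat u)-\psi'(U)\big)\hat v/\cE,\qquad|F_3|\lesssim\psi''(u_t(q))V_t(q).
\]
Since $\re\psi'(U_t)\ge(1-\eta_0)\psi'(u_t(q))$, we have $|D^1_t|\le\int_0^t(\pi_t/\pi_{t'})\sum_j|F_j|\,dt'$. With \eqref{pi} this gives
\[
\int_0^T(1+1/s)\|D_t^1\|_1\,dt\lesssim\frac{t_m}{\sqrt m}\sum_{j=1}^3E_j(\zeta),\qquad E_j(\zeta)=\sqrt m\int_0^T(s+s^{-1/8})\|F_j\|_1\,dt .
\]
We bound the three terms in turn. First,
\[
E_1\lesssim\int_0^{T/t_m}(s+s^{-1/8})\,\|\beta-t\psi'(U_t)\|_2\,\omega(s)\,\frac{ds}s .
\]
The norm is bounded because $|U_t|\le4\bar u_t$. For fixed $s$ it tends to $0$ as $m,|\zeta|\to\infty$, by Lemmas \ref{flow} iii), \ref{pert} i) and \ref{Ulem}. So $E_1$ is bounded and tends to $0$ as $m,|\zeta|\to\infty$.

Second, \eqref{psi2} gives
\[
|\psi'(U)-\psi'(\hat u)|\le|U-\hat u|\int_0^1\psi''\big((1-\theta)\re\hat u\big)\,d\theta=|U-\hat u|\,\frac{\psi'(\re\hat u)}{\re\hat u}.
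\]
By Lemmas \ref{flow}, \ref{pert} i) and \ref{Ulem},
\[
\|F_2\|_1\lesssim\frac{\phi(|u_t|)\,|v_t|}{\sqrt{\tau|u_t|}}\lesssim\frac{\tau^{-1/2}(1+\vartheta)^{-2-\gamma/2+\eta}}{t_{|\lambda|}\,|\lambda|^{1/2}} .
\]
As $s+s^{-1/8}\lesssim|\zeta|^{1/8}(\vartheta+\vartheta^{-1/8})$, we get $E_2\lesssim|\zeta|^{-3/8}$.

Third, $\|F_3\|_1\lesssim\pi_t\psi''(u_t(q))\lesssim(1+s)^{-2+\eta}/(mt_m)$. Since $T/t_m\le m$ for large $m$, we get $E_3\lesssim m^{-1/4}$.

By \eqref{rep}, the contribution of $D^1$ has mean $\lesssim\fg\,r^{-1/2}\int\sum_jE_j\,d|\chi_r|$. This is $O(\fg)$. If $r\to\infty$ it is $o(\fg)$, because bounded sets of $\zeta$ have bounded $|\chi_r|$-mass.
\end{proof}

\subsection{Sampling given the frequencies}

It remains to treat the first approximation in \eqref{chain}. We call the model \emph{Poissonized} if the sample size is Poisson$(n)$. Given $\cG$, disjoint blocks then hold independent Poisson numbers of leaves.

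\begin{lemma}\label{samp}
We have $\E[Z_r(t)\mid\cG]\lesssim A_t$. Moreover, let $Z'$ and $A'$ be the parts of $Z_r(t)$ and $A_t$ that come from a $\cG$-measurable collection of blocks. If $\max_iP_i(t)\le1/2$, then
\[
\E\big[|Z'-A'|\,\big|\,\cG\big]\lesssim A'\wedge\sqrt{A'} .
\]
\end{lemma}

\begin{proof}
For $0<x<1$,
\[
\frac{\P(\mathrm{Bin}(n,x)=j)}{\P(\mathrm{Poi}(nx)=j)}=\frac{\P(\mathrm{Poi}(n-nx)=n-j)}{\P(\mathrm{Poi}(n)=n)} .
\]
By Stirling's formula this ratio is bounded if $j\le n/2$ or $x\le3/4$. The first case gives the first claim. For the second claim, split the collection into two groups, each of total frequency at most $3/4$. Within a group, the law of the leaf counts has a bounded density with respect to the Poissonized law. Under the latter, the group's share of $Z'$ is a sum of independent Bernoulli variables whose mean is its share of $A'$. The claim follows.
\end{proof}

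We have $A_t\wedge\sqrt{A_t}\le|\hat A_t|^{1/2}+|A_t-\hat A_t|$. Hence Lemmas \ref{stable} i), \ref{noise} and \ref{samp} give
\begin{equation}\label{crude}
\ell_r-\int_0^HA_t\,dt=O_\P(\fg).
\end{equation}

\begin{lemma}\label{clt}
Let $r\to\infty$ and $\kappa_n\to\kappa\in(0,\infty]$. Let $r_1,\dots,r_k$ be as in Theorem \ref{T2}, with corresponding $f_j$ and $A^j$. Then, in probability,
\[
\E\Big[\exp\Big(i\sum_j\frac{\theta_j}{\fg}\Big(\ell_{r_j}-\int_0^HA^j_t\,dt\Big)\Big)\,\Big|\,\cG\Big]\to
\exp\Big(-\sum_j\theta_j^2\iint\limits_{0<s<s'}\sn_s(x_j)\Big(\frac s{s'}\Big)^\beta e^{i\theta_j(s'-s)/\sqrt\kappa}\,ds\,ds'\Big).
\]
\end{lemma}

\begin{proof}
Let $J=[\varepsilon t_m,t_m/\varepsilon]$. On the localising events, the bounds that gave \eqref{crude} show that the times outside $J$ contribute to $\ell_{r_j}-\int A^j$ a term whose conditional $L^1$ norm is at most
\[
\fg\Big(C\int_{s\notin[\varepsilon,1/\varepsilon]}(1+s)^{-1-\delta/2}\,ds+o_\P(1)\Big).
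\]
So it suffices to prove the claim with all times restricted to $J$, and then let $\varepsilon\to0$.

By Lemmas \ref{stable} and \ref{noise}, $A^j_{st_m}/\kappa_n\to\sn_s(x_j)$ in $L^1([\varepsilon,1/\varepsilon])$ in probability. The limit is bounded. Splitting according to whether $A^j_t\le C\kappa_n$, we obtain the following principle.

\smallskip
$(*)$ If $|Y_t|\le A^j_t$ and $Y_{st_m}=o_\P(A^j_{st_m}+\kappa_n)$ for each $s$, then $\int_J|Y_t|\,dt=o_\P(t_m\kappa_n)$. The same holds for double time integrals, with $t_m^2$ in place of $t_m$.

\smallskip
When there are $N$ blocks, a given block merges at rate
\[
\sd(N)=\int p\big(1-(1-p)^{N-1}\big)\nu(dp)\sim\psi'(N).
\]
By \eqref{BBL} and Lemma \ref{flow} iii), $t\,\sd(N_t)\to\beta$ uniformly on $J$.

\emph{Step 1: reduction to disjoint blocks.} Let $\mathcal W=\bigcup_j\{x:|nx-r_j|\le r^{2/3}\}$. Call a block \emph{relevant} if it is present at some time in $J$ and its frequency lies in $\mathcal W$. Call it \emph{good} if it is relevant and not strictly contained in a relevant block. Good blocks are disjoint.

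By \eqref{fbound}, the blocks that are not relevant contribute at most $N_te^{-cr^{1/3}}=o_\P(\kappa_n)$ to $A^j_t$. Now let $B$ be a block at time $t\in J$. Given $\cF_t$, the subsequent mergers are exchangeable in the blocks present at time $t$. Condition on the shape of the subsequent tree and on the position of $B$ in it. Consider a block $B'\supsetneq B$ formed before time $t_m/\varepsilon$, and condition further on all its constituents but one, different from $B$. The last constituent is uniformly distributed among at least $N_{t_m/\varepsilon}$ blocks, and $N_{t_m/\varepsilon}\ge cm$ with high probability. By \eqref{diffuse}, the frequency of $B'$ then lies in $\mathcal W$ with conditional probability $o_\P(1)$.

The conditional mean number of such $B'$ is at most $\sd(N_t)t_m/\varepsilon=O_\P(1)$. So, given $\cF_t$, the probability that $B$ is strictly contained in a relevant block is $o_\P(1)$, uniformly in $B$. By $(*)$, the blocks that are not good contribute $o_\P(t_m\kappa_n)$ to $\int_JA^j_t\,dt$. By Lemma \ref{samp} and Cauchy--Schwarz they contribute $o_\P(\fg)$ to $\int_J(Z_{r_j}(t)-A^j_t)\,dt$. We discard them.

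\emph{Step 2: Poissonization.} A relevant block is either present at time $t_m/\varepsilon$ or disappears during $J$. The number of disappearances has compensator $\int_J\sd(N_t)\,\#\{i:P_i(t)\in\mathcal W\}\,dt$. By \eqref{diffuse} there are thus $o_\P(m)$ relevant blocks, and their total frequency is $o_\P(1)$. The total variation distance between $\mathrm{Bin}(n,x)$ and $\mathrm{Poi}(nx)$ is at most $x$ \cite{BH84}. So we may Poissonize the leaf counts of the good blocks.

\emph{Step 3: lifetimes.} For $t<t'$ in $J$ let $F_j(t,t')$ be the sum of $f_j(P_B)$ over the good blocks $B$ present throughout $[t,t']$, where $P_B$ is the frequency of $B$. For a block $B$ at time $t$, let $I_B$ indicate that it is still present at time $t'$.

One given block merges at rate $\sd(N)$, and at least one of two given blocks merges at rate $2\sd(N)-\Lambda((0,1))$. After time $t$ these rates are at most $2\sd(N_t)$. Hence, for fixed $t/t_m$ and $t'/t_m$ and for $B\ne B'$,
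\[
\E[I_B\mid\cF_t]\to(t/t')^\beta,\qquad\E[I_BI_{B'}\mid\cF_t]\to(t/t')^{2\beta}
\]
in probability. Since $f_j\le r_j^{-1/2}$, we get
\[
\E\Big[\Big(\sum_Bf_j(P_B)I_B-(t/t')^\beta A_t^j\Big)^2\,\Big|\,\cF_t\Big]\le r_j^{-1/2}A^j_t+o_\P(1)(A^j_t)^2 .
\]
With $(*)$ and Step 1 this shows that $F_j(st_m,s't_m)/\kappa_n\to\sn_s(x_j)(s/s')^\beta$ in $L^1(ds\,ds')$ in probability.

\emph{Step 4: the characteristic function.} Let $y_Bt_m$ be the time that the good block $B$ spends in $J$, and put $\theta_j'=\theta_j/\sqrt{\kappa_n}$. The orders $r_j$ are distinct. So, in the Poissonized model, the conditional characteristic function of the uncentered lengths is
\[
\prod_B(1+z_B),\qquad z_B=\sum_jf_j(P_B)\big(e^{i\theta_j'y_B}-1\big).
\]
We have $\max|z_B|\lesssim(r\kappa_n)^{-1/2}$ and $\sum|z_B|=O_\P(\sqrt{\kappa_n})$, so $\sum|z_B|^2\to0$ in probability. Now use the identity
\[
e^{i\theta y}-1-i\theta y=-\theta^2\iint_{0<s<s'<y}e^{i\theta(s'-s)}\,ds\,ds'.
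\]
It shows that, after centering, the logarithm of the characteristic function equals
\[
-\sum_j\frac{\theta_j^2}{\kappa_n}\iint_{\varepsilon<s<s'<1/\varepsilon}F_j(st_m,s't_m)\,e^{i\theta_j'(s'-s)}\,ds\,ds'+o_\P(1).
\]
Step 3 completes the proof.
\end{proof}

\section{Proofs of the main results}\label{S3}

If $m\to\infty$, Lemmas \ref{stable} and \ref{noise} give
\begin{equation}\label{main}
\int_0^HA_t\,dt=C_{n,r}-\fs\,(I_{n,r}+o_\P(1))+O_\P(\fg),
\end{equation}
with $o_\P(\fg)$ as the last term if $r\to\infty$. By Lemma \ref{loc}, $\cS^{(m)}$ converges in distribution to $\cS$, and $|\cS^{(m)}_s|\le K(1+s)$ for $s\le T/t_m$ outside an event of probability $C/K+o(1)$. Together with $|\rho_r(s)|\lesssim(1+s)^{-2-\delta}$, this allows us to pass to the limit in $I_{n,r}$. We can do so jointly for orders of the same magnitude, because $a_m\cS^{(m)}_{t/t_m}=1-\cE_t$ does not depend on $m$.

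\begin{proof}[Proof of Theorem \ref{T1}]
For fixed $r$ we have $\fg=o(\fs)$, since $\alpha<2$. So \eqref{crude} and \eqref{main} give $C_{n,r}-\ell_r=\fs(I_{n,r}+o_\P(1))$. Let $\mathsf z_r(s)$ be the coefficient of $z^r$ in $-\su_s(1-z)$. Cauchy's formula and the scaling $\su_s(r\zeta)=r\,\su_{r^{\alpha-1}s}(\zeta)$ show that $\rho_r(s)=r^2\mathsf z_r(r^{\alpha-1}s)$. As $t_m/t_n\to r^{\alpha-1}$, we obtain, jointly in $r\le k$ and with $\cS^{(n)}$,
\[
\frac{C_{n,r}-\ell_r}{nt_na_n}\tod(2-\alpha)\int_0^\infty\cS_s\,\mathsf z_r(s)\,ds .
\]
Since $\partial_s\su_s^{2-\alpha}=-(2-\alpha)\su_s$, we have $g_r'=-(2-\alpha)\mathsf z_r$. Integration by parts gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $0<z<\beta$,
\[
\int_0^\infty s^{z-1}\sv_s(\zeta)\,ds=\gamma^z\,\zeta^{-z/\gamma}\,\frac{\Gamma(z)\Gamma(\beta-z)}{\Gamma(\beta)}.
\]
Inverting the Laplace transform and using the scaling of $\sn_s$, we find
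\[
\int_0^\infty s^{z-1}\rho(s)\,ds=\frac{\gamma^z\,\Gamma(z)\Gamma(\beta-z)}{\Gamma(\beta)\Gamma(z/\gamma)} .
\]
Letting $z\downarrow0$, and taking $z=2$, gives
\begin{equation}\label{mom}
\int_0^\infty\rho(s)\,\frac{ds}s=\alpha-1,\qquad\int_0^\infty s\rho(s)\,ds=\frac1{(2-\alpha)\Gamma(2\alpha-2)} .
\end{equation}

i) Apply \eqref{main} to each $r_j$. Put the term $I_{n,r_j}+o_\P(1)$, rescaled, into $X_{n,j}$, and all remaining fluctuations into $Y_{n,j}$. The limit of $X_{n,j}$ is as stated, because $\rho_{r_j}\to\rho$, $t_{n/r_j}/t_m\to x_j^{\alpha-1}$ and $\sn_s(x)=x^{-2}\rho(sx^{1-\alpha})$. By Lemma \ref{clt} with $\kappa=\infty$, the $Y_{n,j}$ are, given $\cG$, asymptotically independent and centered normal. Their limiting variances are
\[
\frac2{\beta-1}\int_0^\infty s\,\sn_s(x_j)\,ds=\Sigma^2x_j^{2\alpha-4},
\]
by \eqref{mom}. Since $I_{n,r_j}$ is $\cG$-measurable, the normal limits are independent of $\cS$.

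ii) Now $\fs=o(t_m)$ and $\fg\sim t_m\sqrt\kappa$. Lemma \ref{clt} and \eqref{main} give asymptotic independence. It therefore suffices to identify one marginal, and we may take $r_j=r$. As $C_{n,r}/t_m\to\kappa\int\rho$, the characteristic function of $\ell_r/t_m$ converges to
\[
\exp\Big(\kappa\Big(i\theta\,\Phi(0)-\theta^2\int_0^\infty e^{i\theta y}\,\Phi(y)\,dy\Big)\Big),\qquad\Phi(y)=\int_0^\infty\rho(s)(1+y/s)^{-\beta}\,ds .
\]
By \eqref{mom} the variable $Y$ of the theorem is well defined, and $-\Phi'(y)=\alpha\P(Y>y)$. Two integrations by parts turn the exponent into $\alpha\kappa(\E e^{i\theta Y}-1)$.

iii) Passing to subsequences, we may assume that either $m\to\infty$ or $m$ is bounded.

Let $m\to\infty$. Lemmas \ref{stable} i) and \ref{noise} give $\int_0^H(1+t_m/t)A_t\,dt=O_\P(t_m\kappa_n+\fg)=o_\P(t_m)$. By Lemma \ref{samp},
\[
\Psi:=\int_0^\infty(1+t_m/t)Z_r(t)\,dt=o_\P(t_m).
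\]
Let $\varsigma$ be the first time at which a block of size $r$ appears. On the event $\{\varsigma<\infty,\ N_{\varsigma\wedge T}\le2\bar u_{\varsigma\wedge T}\}$ this block subsequently merges at rate at most $C/(\varsigma\wedge T)$. So with conditional probability at least $e^{-C}$ it persists for a time $\varsigma\wedge T$. In that case $\Psi\ge t_m\log2$. With \eqref{BBL} we conclude that
\[
\P(\varsigma<\infty)\le e^C\,\P(\Psi\ge t_m\log2)+o(1)\to0 .
\]

Let $m$ be bounded. Markov's inequality for the number of coalesced pairs shows that a block of size at least $r$ exists at time $t_0$ with probability $O(t_0)$. After time $t_0$ the coalescent on $\mathbb N$ has only finitely many blocks in total. Apart from the root, which holds $n\ne r$ leaves, each has a frequency $x\in(0,1)$. Since $\max_j\P(\mathrm{Bin}(n,x)=j)\to0$, we get $\limsup\P(\ell_r>0)=O(t_0)$. Let $t_0\to0$.
\end{proof}

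\begin{proof}[Proof of Corollary \ref{C}]
Let $\nu_*(dp)=p^{-1-\alpha}dp/(\Gamma(\alpha)\Gamma(2-\alpha))$ on $(0,\infty)$. The corresponding function is $\psi_*(\lambda)=\lambda^\alpha/d_\alpha$. For the Beta measure $\int p\,|\nu-\nu_*|(dp)<\infty$, so $\psi'-\psi_*'$ is bounded on $\re\lambda\ge0$. This gives the asymptotics of $t_q$ and $a_q$. It also gives, for large $|\lambda|$,
\[
1/\phi(\lambda)-d_\alpha\lambda^{1-\alpha}=O(|\lambda|^{2-2\alpha}),\qquad\big(1/\phi(\lambda)-d_\alpha\lambda^{1-\alpha}\big)'=O(|\lambda|^{1-2\alpha}).
\]
Replacing $1/\phi$ by $d_\alpha\lambda^{1-\alpha}$ in the definition of $C_{n,r}$ yields $c_rn^{2-\alpha}$. So \eqref{rep} and \eqref{parts} show that
\[
C_{n,r}-c_rn^{2-\alpha}=O(\kappa_nm^{2-2\alpha})=o(\fs).
\]
The two limits follow from Theorem \ref{T2} i), since $\fs/\fg\sim(n^{1-\alpha/2}/r)^{1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
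Write $N=N^{(n)}_t$, and let $H_n$ be the height of the $n$-coalescent. At an atom, $N$ decreases by $D=(\mathrm{Bin}(N,p)-1)^+$. Taylor's formula for $D\le N/2$, and the bound $G\lesssim h$ for $D>N/2$, give
\[
\big|G(N)-G(N-D)-D/\phi(N)\big|\lesssim h(N)D^2/N^2 .
\]
Binomial moment estimates and $0\le e^{-Np}-(1-p)^N\le Np^2e^{-Np}$ give
\[
\int\E_pD^2\,d\nu\lesssim N^2,\qquad\int\E_pD\,d\nu=\psi(N)+O(\phi(N)),\qquad\int\E_p(D-pN)^2\,d\nu\lesssim\psi(N).
\]
Write $D/\phi(N)=p\,h(N)+(D-pN)/\phi(N)$ and note that $\psi/\phi^2=h$. For $t_0>0$ we obtain
\begin{equation}\label{tot}
G(n)-L^{(n)}=\int_0^{t_0\wedge H_n}h(N_{t-}^{(n)})\,dS_t+R+R'+\Big(G(N^{(n)}_{t_0})-\int_{t_0\wedge H_n}^{H_n}N_t^{(n)}\,dt\Big).
\end{equation}
Here $R$ is the value at $t_0$ of a martingale, and $R'$ that of a process of finite variation. Both $\langle R\rangle$ and the compensator of the variation of $R'$ are $\lesssim\int_0^{t_0}h(N^{(n)}_t)\,dt$. The last bracket in \eqref{tot} is almost surely constant for large $n$. The function $h$ is increasing, and $h/\psi$ has index $2-2\alpha$. Time integrals along the flow are computed with $dt=-du/\psi(u)$.

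iii) Here $\alpha\ge\alpha_*>3/2$, so $\int^\infty h/\psi<\infty$. By \eqref{BBL}, with probability tending to $1$ as $t_0\to0$, we have $N_t^{(n)}\le2\bar u_t$ for all $n$ and all $t\le t_0$. By \eqref{tail} and $\mathcal I<\infty$, the first three terms in \eqref{tot} tend to $0$ in probability as $t_0\to0$, uniformly in $n$. So $G(n)-L^{(n)}$ is a Cauchy sequence in probability. Call its limit $L_\infty$.

The sum $L_\infty+\int_{t_0\wedge H}^HN_t\,dt$ is $\cF_{t_0}$-measurable. On $\{H>t_0\}$ the integral has no atoms given $\cF_{t_0}$. Letting $t_0\to0$ shows that $L_\infty$ has no atoms. Finally, $L_\infty$ is a function of the Poisson process, so it can be approximated in probability by functions of the atoms after some time $t_1>0$. These are independent of $(S_t)_{t\le t_1}$. Hence $L_\infty$ is asymptotically independent of $\cS^{(n)}$.

i), ii) In case i) put $b_n=nt_na_n=h(n)a_n$. By Potter's bounds,
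\begin{equation}\label{dom}
n\,\frac{\psi(h(nx)/b_n)}{\psi(nx)}\lesssim x^{\alpha-\alpha^2-\eta},\qquad1/n\le x\le1,
\end{equation}
and the right-hand side is integrable. So in both cases $\int_1^n\psi(h(q)/b_n)\,dq/\psi(q)$ is bounded. Also $b_n\to\infty$ and $\int_1^nh/\psi=o(b_n)$, because $3-2\alpha<1-\alpha+1/\alpha$ and $\alpha_*>3/2$.

Apply Lemma \ref{loc} i) and \eqref{tail} in \eqref{tot}, letting first $n\to\infty$ and then $t_0\to0$. This gives
\[
\frac{G(n)-L^{(n)}}{b_n}=\mathcal J_n+o_\P(1),\qquad\mathcal J_n=\frac1{b_n}\int_{\{t:\,u_t(n)\ge1\}}h(u_t(n))\,dS_t .
\]

In case i), \eqref{tail} and \eqref{dom} show that the times $t>R_0t_n$ are negligible as $R_0\to\infty$. On $s\le R_0$ we have $h(u_{st_n}(n))/h(n)\to\su_s(1)^{2-\alpha}$ uniformly. The claim follows, jointly with $\cS^{(n)}\tod\cS$.

In case ii), $\log\E e^{-\theta\mathcal J_n}=\int_1^n\psi(\theta h(q)/b_n)\,dq/\psi(q)$. For fixed $C$, the range $h(q)\le Cb_n$ contributes $o(1)$ by dominated convergence, since $\int^\infty dq/\psi(q)<\infty$. By regular variation and the definition of $b_n$, the integral therefore tends to $\theta^\alpha$. The same argument shows that $h(n)/b_n\to\infty$. As $\alpha-\alpha^2=-1$, we have for every $0<\varepsilon<1$
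\[
1\ge\int_{\varepsilon n}^n\frac{\psi(h(q)/b_n)}{\psi(q)}\,dq\sim t_n\,\psi(h(n)/b_n)\,\log(1/\varepsilon).
\]
Hence $t_n\psi(h(n)/b_n)\to0$. By \eqref{tail}, the times $t\le R_0t_n$ contribute $o_\P(1)$ to $\mathcal J_n$, for every $R_0$. Since $S$ has independent increments, $\mathcal J_n$ is asymptotically independent of $\cS^{(n)}$.
\end{proof}

\end{document}
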